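# Bound Pairs and the Mott Gap: The 2D Half-filled Hubbard Model at Arbitrary Repulsion near Magnetic Saturation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the half-filled square-lattice Hubbard model is a Mott insulator for every repulsion $U>0$ in an interval of uniform Zeeman fields below saturation. There the ground state is only partially polarised, and free electrons with the same magnetisation would form a metal. The charge gap is uniform in the volume and is at least $te^{-Ct/U}$ at weak coupling. The best published result for this lattice requires $U$ well above the bandwidth at every field below saturation. We first show that the Hamiltonian at the saturation field is a sum of squares of local composite operators. We then show that the resulting local energy cost survives at a non-zero density of flipped spins. Finally, a space-time Peierls argument turns this cost into a gap. The zero-field problem at small $U$ is not settled here.

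## I. Introduction

The half-filled Hubbard model on the square lattice is expected to insulate at both ends of the coupling axis. For $U\gg t$ the gap is the cost of a doubly occupied site, whereas for $U\ll t$ it should be exponentially small and invisible in perturbation theory. Anderson [1] argued that no metal intervenes, because two electrons in 2D form an anti-bound state for any $U>0$. Stanescu and Phillips [2] found such a gap in a self-consistent two-site approximation, and cluster, diagrammatic and Monte Carlo calculations agree [3].

Much less has been proved. The 1D gap follows from the Bethe ansatz [4]. In 2D, spin reflection positivity bounds the charge susceptibility [5] and places the charge gap above the spin gap [6], but neither result excludes a metal. Recently Grover [7], following doublon-holon world lines as was done for bosons in Ref. [8], obtained a volume-independent gap on any graph. On the square lattice in a Zeeman field $B$, his condition is $U/2+|B|>4(1+\sqrt2)t$. This requires $U>19.3t$ at $B=0$, and it cannot be met below saturation unless $U>8\sqrt2\,t$. The regime of $U$ below the bandwidth $8t$, which is the one at issue in Refs. [1,2], has remained out of reach.

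Here we establish a gap in that regime. On an $L\times L$ torus with $L$ even, let

$$H=-t\sum_{\langle xy\rangle\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.})+\frac U2\sum_x(n_x-1)^2-B\sum_x(n_{x\uparrow}-n_{x\downarrow}),\tag{1}$$

and let $E(Q)$ be the lowest energy with $L^2+Q$ electrons. With $\varepsilon_p=2t(2-\cos p_1-\cos p_2)$, define $\mu_\infty>0$ and $B_s$ by

$$\int\frac{d^2p}{(2\pi)^2}\,\frac{U}{2(\varepsilon_p+\mu_\infty)}=1,\qquad B_s=4t-\frac U2+\mu_\infty .\tag{2}$$

A solution exists for every $U>0$ because the integral diverges as $\mu_\infty\to0$. The energy $2\mu_\infty$ separates Anderson's anti-bound state from the two-particle continuum, and $\mu_\infty\simeq32te^{-8\pi t/U}$ at small $U$.

**Theorem.** *For every $U>0$ there are $\Delta>0$, $B_1<B_s$ and $L_0$ such that, for all $B\ge B_1$, all even $L\ge L_0$ and all $Q$,*

$$E(Q)\ge E(0)+\Delta|Q|.\tag{3}$$

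*For $U\le t$ one may take $\Delta=te^{-Ct/U}$ with an absolute constant $C$. For $B_1\le B<B_s$, the ground-state density of minority spins stays positive as $L\to\infty$.*

The content lies in the interval $B_1\le B<B_s$, since above $B_s$ the ground state is a polarised band insulator. Mean-field theory of the equivalent attractive model predicts such a gap [9]. The difficulty is that an extensive number of spins is flipped and no gap for neutral excitations is available, so stability theorems for gapped systems do not apply. From Refs. [7,8] we take the idea that a charge must be carried across all of imaginary time by a line. Our lines, however, consist of particles that do not belong to an isolated bound pair, and their tension comes from the binding energy.

## II. Local Pair Approach

Set $t=1$ and let $|x|$ be the maximum norm on the torus. Constants $C,c,\kappa>0$ depend only on $U$, and $L$ is large. The transformation [10]

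$$a_{x+}=c_{x\downarrow},\qquad a_{x-}=(-1)^{x_1+x_2}c^\dagger_{x\uparrow}$$

makes the polarised state the vacuum. The charge $Q$ is the number of $+$ particles minus the number of $-$ particles. We write $\mathcal N_S$ for the number of particles in a set $S$, $\mathcal N$ for the total, and $P_x=a_{x-}a_{x+}$.

Let $\mu$ solve Eq. (2) with the integral replaced by the momentum average on the torus. Then $\mu\to\mu_\infty$, and both lie strictly between $U/2-4$ and $U/2$, by Jensen's inequality and $\varepsilon_p\ge0$. Introduce the real one-particle matrices

$$k=\varepsilon+\mu,\qquad \phi=\frac{U}{2k},\qquad \phi_{xx}=1 .$$

Up to a constant, which we drop,

$$H=H_c-\delta\mathcal N,\qquad H_c=\sum_{xy\sigma}k_{xy}a^\dagger_{x\sigma}a_{y\sigma}-U\sum_xP_x^\dagger P_x,\tag{4}$$

where $\delta=B_s-B+\mu-\mu_\infty$. We denote by $E_0$ the minimum of $H$ over the whole Fock space.

**Sum of squares.** Let $e_x$ be the unit vector at $x$, and put $\phi_x=\phi e_x$ and $k_x=ke_x$. For real $f$, write $a_\sigma(f)=\sum_yf_ya_{y\sigma}$ and define the composite operators

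$$\Gamma_{x\sigma}(f)=a_\sigma(f)-\sigma\,a^\dagger_{-\sigma}(\phi f)P_x .$$

They annihilate the vacuum and the bound pair $\sum\phi_{yz}a^\dagger_{y+}a^\dagger_{z-}|0\rangle$.

Set $f_{xs}=e^{-s\phi}e_x$ and $A_x=2\int_0^\infty f_{xs}f_{xs}^T\,ds$. Direct integration gives

$$A_x\phi+\phi A_x=2e_xe_x^T,\qquad {\rm Tr}\,\phi A_x\phi=1,\qquad \sum_xA_x=\frac{2k}{U}.\tag{5}$$

By the last identity, $H_c=\sum_xh_x$ with

$$h_x=\frac U2\sum_{yz\sigma}(A_x)_{yz}a^\dagger_{y\sigma}a_{z\sigma}-UP_x^\dagger P_x .\tag{6}$$

The first two identities imply, for any normalised state $\Psi$,

$$\langle h_x\rangle=U\sum_\sigma\int_0^\infty\Big(\|\Gamma_{x\sigma}(f_{xs})\Psi\|^2+\|a_\sigma(\phi f_{xs})P_x\Psi\|^2\Big)ds\ \ge0 .\tag{7}$$

Indeed, on expanding the right side, the quadratic terms reproduce those of Eq. (6). The cross terms give $-2UP_x^\dagger P_x$. The remaining terms combine, through $\{a(g),a^\dagger(g)\}=\|g\|^2$, into $+UP_x^\dagger P_x$.

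The $h_x$ are exponentially localised. The symbol of $\phi$ is analytic and has positive real part in a strip about the real momenta. Hence, with $\|f\|_x=\sum_y|f_y|e^{\kappa|y-x|}$ and $\kappa$ small,

$$\|f_{xs}\|_x+\|\phi f_{xs}\|_x\le Ce^{-cs},\qquad |(A_x)_{yz}|\le Ce^{-\kappa(|y-x|+|z-x|)}.\tag{8}$$

In particular $\|h_x\|\le C$.

**Pair kinetic energy.** Define $\tilde h_x=\sum_ye^{-\kappa|x-y|/2}\langle h_y\rangle$ and $\tilde h(S)=\sum_{x\in S}\tilde h_x$. We claim that, for neighbouring $x,y$ and any normalised $\Psi$,

$$\|\Gamma_{x\sigma}(e_x)\Psi\|^2+\|(P_x-P_y)\Psi\|^2\le C\tilde h_x .\tag{9}$$

Let

$$\rho_x=\sum_\sigma\big(\|\Gamma_{x\sigma}(e_x)\Psi\|+\|\Gamma_{x\sigma}(k_x)\Psi\|\big).$$

Write $O\approx O'$ if $\|(O-O')\Psi\|\le C(\rho_x+\rho_y)$. Such a relation may be multiplied on the left by a bounded operator. For $z=x,y$ we have, by definition,

$${\rm (i)}\ \ a_{z\sigma}\approx\sigma a^\dagger_{-\sigma}(\phi_z)P_z,\qquad {\rm (ii)}\ \ a_\sigma(k_z)\approx\sigma\tfrac U2a^\dagger_{z,-\sigma}P_z .$$

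Also $u\equiv\phi_{xy}=1-(U/2-\mu)/4$ lies strictly between 0 and 1. We draw three consequences.

1. Multiplying (ii) by $a_{x-}$ and by $P_x$ gives $a_{x-}a_+(k_x)\approx\frac U2P_x$ and $O\equiv P_xa_+(k_x)\approx0$. Since $k_x\cdot\phi_y=0$, we have $\{O,a^\dagger_+(\phi_y)\}=-u\,a_{x-}a_+(k_x)$. Multiplying (i) for $a_{y-}$ by $O$ therefore yields $P_xP_y\approx0$.

2. Multiplying (i) for $a_{y\sigma}$ by $P_x$ now gives $a_{y\sigma}P_x\approx-u\,a_{x\sigma}P_y$. The same holds with $x$ and $y$ exchanged. Since $u<1$, both sides are $\approx0$.

3. Multiplying (i) for $a_{y+}$ by $a_{x-}$ then gives $a_{x-}a_{y+}\approx uP_y$. Likewise $a_{y+}a_{x-}\approx-uP_x$. Adding these, $P_x\approx P_y$.

It remains to bound $\rho_x$. We use the identity

$$\Gamma_{x\sigma}(e_z)=\Gamma_{z\sigma}(e_z)+\sigma a^\dagger_{-\sigma}(\phi_z)(P_z-P_x)$$

and telescope $P_z-P_x$ along a shortest path. For any $f$ this gives

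$$\|\Gamma_{x\sigma}(f)\Psi\|\le C\|f\|_x\sum_ze^{-\kappa|z-x|}\rho_z.\tag{10}$$

By Eq. (8), for small $\alpha$ the vectors $e_x$ and $k_x$ differ from $\alpha^{-1}\int_0^\alpha f_{xs}ds$ and $\frac U2\int_0^{1/\alpha}f_{xs}ds$, respectively, by at most $C\alpha$ in $\|\cdot\|_x$. Apply Eq. (7) and the Schwarz inequality to the integrals, and Eq. (10) to the differences. The result is

$$\rho_x^2\le\frac C\alpha\langle h_x\rangle+C\alpha^2\sum_ze^{-\kappa|z-x|}\rho_z^2 .$$

Multiply by $e^{-\kappa|x-x_0|/2}$ and sum over $x$. For small $\alpha$ the last term is absorbed on the left, so $\rho_{x_0}^2\le C\tilde h_{x_0}$. This proves Eq. (9).

**Repulsion between pairs.** Let $S$ be a rectangle with sides between $\ell$ and $2\ell$. The standard resistance estimate for the planar lattice states that, for any function $g$ and any $x,z\in S$,

$$|g(x)-g(z)|^2\le C\ln(2\ell)\sum_{\langle yy'\rangle\subset S}|g(y)-g(y')|^2.$$

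For an occupation configuration $\omega$, the function $g(x)=\langle\omega|P_x\Psi\rangle$ vanishes on every site occupied in $\omega$. Summing over the $\omega$ that have a particle in $S$, and using Eq. (9), we obtain

$$\|\mathbf 1_{\mathcal N_S\ge1}P_x\Psi\|^2\le C\ln(2\ell)\,\tilde h(S),\qquad x\in S.\tag{11}$$

This is a version of Dyson's lemma [11], with the Pauli principle supplying the hard core.

The complementary sum $\sum_{x\in S}\|\mathbf 1_{\mathcal N_S=0}P_x\Psi\|^2$ is the probability that $S$ contains exactly one on-site pair and nothing else, so it is at most 1. Since $\|a_{x\sigma}\Psi\|\le\|\Gamma_{x\sigma}(e_x)\Psi\|+C\|P_x\Psi\|$, it follows that

$$\langle\mathcal N_S\rangle\le C+C\ell^2\ln(2\ell)\,\tilde h(S).\tag{12}$$

**Local stability.** For $\delta>0$, the energy $E_0$ is extensive and unknown. We need to measure local energies relative to it, with no error proportional to the volume. We show that for every $\eta>0$ there are $\delta_0>0$ and $L_0$ such that

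$$H-E_0\ge\sum_xw_x(h_x-\eta)\tag{13}$$

whenever $\delta\le\delta_0$, $L\ge L_0$ and $0\le w_x\le\frac12$.

Let $\Psi$ be a Fock-space ground state of $H_w=H-\sum w_xh_x$, chosen with definite particle numbers, and let $E_w$ be its energy. It suffices to prove $\langle h_x\rangle\le\eta$ for all $x$. Then $E_0\le E_w+\eta\sum w_x$, and $H_w\ge E_w$ gives Eq. (13). Suppose instead that $\langle h_0\rangle>\eta$.

Trace out the square $|x|\le s$ and replace it by the vacuum. This cannot lower $\langle H_w\rangle$. It removes the terms $h_x$ with $|x|\le s$ and leaves the others unchanged, apart from entries $(A_x)_{yz}$ in which $y$ or $z$ lies across the boundary from $x$. For those entries, $|y-x|+|z-x|$ is at least as large as both $||y|-s|$ and $||z|-s|$. By Eq. (8) and $2|\langle a^\dagger_{y\sigma}a_{z\sigma}\rangle|\le\langle\mathcal N_y+\mathcal N_z\rangle$,

$$\sum_{|x|\le s}\langle h_x\rangle\le C\delta_0s^2+C\sum_ye^{-\kappa||y|-s|/2}\langle\mathcal N_y\rangle.\tag{14}$$

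Put $M=6^j$ and $\mathcal E_j=\sum_{|x|\le M}\langle h_x\rangle$, and average Eq. (14) over $3M\le s<4M$. With $S$ the annulus $2M<|y|\le5M$,

$$\mathcal E_j\le C\big(\langle\mathcal N_S\rangle/M+\delta_0M^2+e^{-cM}\big).\tag{15}$$

Tile $S$ by rectangles and apply Eq. (12). For any integer $1\le\ell\le M$,

$$\mathcal E_j\le C_0\Big[\frac M{\ell^2}+\frac{j\ell^2}M(\mathcal E_{j+1}-\mathcal E_j)+\delta_0M^2+e^{-cM}\Big].\tag{16}$$

Consider $j_0\le j<J$. Take $j_0$ large, depending only on $\eta$ and $U$, and take $\delta_0$ small and $L_0$ large, depending on $J$. The last two terms of Eq. (16) then contribute at most $\eta/4$, and Eq. (15) gives $\eta\le\mathcal E_j\le CM$. We may therefore choose $\ell=\lceil(4C_0M/\mathcal E_j)^{1/2}\rceil$, which yields

$$\mathcal E_{j+1}\ge\mathcal E_j+\frac{\mathcal E_j^2}{C_1j}.\tag{17}$$

Thus $\mathcal E_j\ge u_j$, where $u_j$ solves Eq. (17) with equality and $u_{j_0}=\eta$. Since $\sum1/j$ diverges, $u_j\to\infty$. Hence eventually $u_{j+1}\ge(1+3/j)u_j$, and so $y_j=u_j/(2C_1j)\to\infty$. But $y_{j+1}\ge y_j^2$, so $u_j$ grows doubly exponentially. At some finite $J=J(\eta,U)$ it exceeds the trivial bound $\mathcal E_J\le C\,36^J$. This contradiction proves Eq. (13).

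## III. Results

### A. Hubbard gap

**Defects and their cost.** Fix an integer $r\ge2$. In an occupation configuration we use the following terms.

- A *dimer* is a $+$ and a $-$ particle at distance at most $r$, with no third particle within $2r$ of either.
- A *defect* is a particle that belongs to no dimer. The defects carry the entire charge $Q$.
- A hop is *active* if the moving particle is a defect just before or just after it.
- A particle is *safe* if exactly one other particle lies within $4r$ of it, and that particle has the opposite sign and lies within $r-1$.

A safe particle belongs to a dimer and still does after one hop of its own. Hence defects are unsafe, and the particle making an active hop is unsafe both before and after.

The probability of an unsafe particle at $(x,\sigma)$ is $\|\Pi a_{x\sigma}\Psi\|^2$, where $\Pi$ projects the other particles onto the unsafe arrangements. Substitute

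$$a_{x\sigma}=\Gamma_{x\sigma}(e_x)+\sigma a^\dagger_{-\sigma}(\phi_x)P_x,$$

and let $S_x$ be the square of radius $4r$ about $x$. The projector $\Pi$ annihilates the term in which $S_x$ is empty after $P_x$ acts and the partner is then created within $r-1$ of $x$. Equations (8), (9) and (11) bound the other terms, so

$$\|\Pi a_{x\sigma}\Psi\|^2\le C\ln r\;\tilde h(S_x)+Ce^{-cr}.\tag{18}$$

Divide the torus into a grid of blocks $X$ with sides between $R$ and $2R$, where $R\ge5r$. Let $D_X$ count the unsafe particles within distance 1 of $X$. Sum Eq. (18) over any family $\mathcal X$ of blocks. The coefficient of each $\langle h_y\rangle$ is at most $Cr^3$, and these coefficients add up to at most $Cr^3R^2|\mathcal X|$. With $\lambda=c/r^3$, Eq. (13) therefore gives

$$2\lambda\sum_{X\in\mathcal X}D_X\le H-E_0+CR^2(\eta+e^{-cr})|\mathcal X|.$$

We now set

$$K=5000,\qquad T=27K/\lambda,\qquad R=\lceil1125\,r(K+16K/\lambda)\rceil.$$

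Both $R$ and $T$ grow polynomially in $r$. We can thus choose first $r$ and then $\eta$ so that

$$H-2\lambda\sum_{X\in\mathcal X}D_X\ge E_0-\frac{|\mathcal X|}{T}\qquad\text{for every }\mathcal X.\tag{19}$$

This fixes $\delta_0$ and $L_0$. We put $B_1=B_s-\delta_0/2$, enlarging $L_0$ so that $|\mu-\mu_\infty|\le\delta_0/2$.

**Charged lines.** Let $\beta\ge4T$ be a multiple of $T$, and expand $e^{-\beta H}$ in powers of the hopping in the occupation basis. At finite $L$ this is an absolutely convergent sum over histories with signed weights.

Dimers form or dissolve only at active hops, and a particle cannot pass directly from one dimer to another. Distinct dimers are more than $2r$ apart, so one hop dissolves at most four and forms at most four. All of these lie within $3r+1$ of the hop.

Keep the parts of the world lines on which the particles are defects. Whenever a dimer forms or dissolves, join its two members by a link, of length at most $r$. Orient $+$ lines forward in time and $-$ lines backward. The result is a collection of oriented paths and loops. A path with both ends at time 0 carries no net charge there. Hence, in the sector $Q$, at least $|Q|$ paths connect time 0 to time $\beta$.

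Cut space-time into boxes $b=X\times[nT,(n+1)T)$, with distances between boxes measured by their grid indices. Let $\tau_b$ be the time integral of $D_X$ over the box, and let $\nu_b$ be the number of active hops starting in it. Call $b$ *bad* if

$$\tau_b\ge K/\lambda\qquad\text{or}\qquad\nu_b\ge K+16K/\lambda.$$

Every box $b$ visited by a crossing path lies within distance 2 of a bad box. To see this, follow the path until it leaves the $3\times3\times3$ array centred on $b$.

- If it leaves through the top or bottom, it has spent a time at least $T$ inside. One of these 27 boxes is then bad.
- Otherwise it has travelled a distance at least $R$. Each active hop accounts for at most $1+8r\le9r$ of that distance. So at least $R/(9r)$ active hops start in the 125 boxes within distance 2 of $b$, and one of those is bad.

**Peierls estimate.** Because the weights have signs, we cannot use a union bound, and we insert an exact partition of unity instead. Let

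$$\chi(s)=\min(1,e^{2s})=\int\frac{dy}{\pi(1+y^2)}\,e^{(1+iy)s},\tag{20}$$

and put $p_b=\chi(\lambda\tau_b-K)$ and $q_b=\chi(\nu_b-16\tau_b-K)$. Given a history, mark the boxes independently with probabilities $p_b+q_b-p_bq_b$. Bad boxes are marked with certainty.

Let $\mathcal A$ be the set of marked boxes joined to the bottom layer by a chain of marked boxes with steps of length at most 5. Let $\mathcal A^+$ consist of the boxes within distance 5 of $\mathcal A$ or of the bottom layer. Successive boxes on a crossing path are adjacent, so the bad boxes found above belong to $\mathcal A$. Every crossing path therefore lies in $\mathcal A^+$, and $\sum_{b\in\mathcal A^+}\tau_b\ge|Q|\beta$. Consequently $\sum_{\mathcal A}F_{\mathcal A}=1$ on every history of charge $Q$, where

$$F_{\mathcal A}=\chi\Big(\lambda\sum_{b\in\mathcal A^+}\tau_b-\lambda|Q|\beta\Big)\prod_{b\in\mathcal A}(p_b+q_b-p_bq_b)\prod_{b\in\mathcal A^+\setminus\mathcal A}(1-p_b)(1-q_b).$$

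By Eq. (20), $F_{\mathcal A}$ is a superposition of exponentials

$$\exp\sum_{b\in\mathcal A^+}\big[z_b\tau_b+v_b(\nu_b-16\tau_b)\big],\tag{21}$$

with ${\rm Re}\,z_b\le2\lambda$ and either $v_b=0$ or ${\rm Re}\,v_b=1$. The total absolute weight of the superposition is at most

$$e^{-\lambda|Q|\beta}\,(3e^{-K})^{|\mathcal A|}\,4^{|\mathcal A^+|}.\tag{22}$$

With the factor (21) inserted, the histories resum exactly. Each time slab contributes $e^{-TH'}$, where

$$H'=H-\sum_bz_bD_X+\sum_b\big[16v_bD_X+(e^{v_b}-1)\mathcal T_X\big].$$

The sums run over the boxes of $\mathcal A^+$ in that slab, $X$ is the block of $b$, and $\mathcal T_X$ is the part of the hopping operator made of active hops starting in $X$.

A configuration has at most $4D_X$ such hops leading out of it and at most $4D_X$ leading into it. The Schwarz inequality then gives $|\langle\mathcal T_X\rangle|\le4\langle D_X\rangle$. Since $4(e+1)<16$, the square bracket has a non-negative Hermitian part. By Eq. (19), the Hermitian part of $H'$ is at least $E_0$ minus $1/T$ for each box. The product over slabs thus has norm at most

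$$e^{-\beta E_0+|\mathcal A^+|}.\tag{23}$$

Let $n_0$ be the number of blocks. If $|\mathcal A|=m$, then $|\mathcal A^+|\le11^3(m+n_0)$. The set $\mathcal A$ is determined by revealing the marks in $\mathcal A^+$ one at a time, so it has at most $2^{11^3(m+n_0)}$ possible values. Combining Eqs. (22) and (23), the norm of $e^{-\beta H}$ in the sector $Q$ satisfies

$$e^{-\beta E(Q)}\le e^{-\beta(E_0+\lambda|Q|)}\sum_{m\ge0}(3e^{-K})^m(8e)^{1331(m+n_0)}.$$

For $K=5000$ the series converges, and its sum does not depend on $\beta$. Letting $\beta\to\infty$ at fixed $L$ gives $E(Q)\ge E_0+\lambda|Q|$. In particular $E_0=E(0)$, and Eq. (3) holds with $\Delta=\lambda$.

The value of $\lambda$ was fixed before $\eta$ and $\delta_0$, and involves only the constants in Eqs. (8)–(11) and (18). For $U\le1$ we may take $\kappa$ of order $\sqrt\mu$. All those constants, and hence $r$, are then bounded by powers of $1/\mu$. This gives $\Delta\ge te^{-Ct/U}$ with $C$ absolute.

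It follows that the zero-temperature electron spectral function vanishes for $|\omega|<\Delta$ at every momentum. The density also stays exactly at half filling for all chemical potentials within $\Delta$ of $U/2$.

### B. Magnetisation

We must still check that the gapped state is not the polarised one. For $\delta<0$, Eq. (7) shows that the vacuum is the ground state. For small $\delta>0$, take the normalised BCS trial state with pair amplitude $g\phi_p$. The terms of order $g^2$ in $\langle H_c\rangle$ cancel by the definition of $\mu$, so the energy per site is at most $Cg^4-c\delta g^2$. Hence $E_0\le-c\delta^2L^2$. Since $H\ge-\delta\mathcal N$, every ground state has $\langle\mathcal N\rangle\ge c\delta L^2$. This completes the proof of the theorem.

Conversely, $E_0\le0$ implies $\langle H_c\rangle\le\delta\langle\mathcal N\rangle$. Sum Eq. (12) over a tiling of the torus, with $\delta\ell^2\ln(2\ell)$ a small constant. In the thermodynamic limit, the magnetisation per site, $m_z=1-\langle\mathcal N\rangle/L^2$, then obeys

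$$c(B_s-B)\le1-m_z\le C(B_s-B)\ln\frac1{B_s-B}$$

just below $B_s$. Thus $B_s$ is the saturation field, and the gap survives the continuous onset of flipped spins. At $U=0$, any $|m_z|<1$ leaves both spin bands partly filled, so the gap in this interval is due entirely to the repulsion.

### C. Role of the anti-bound state

At $\delta=0$, adding one electron to the polarised state costs exactly $\mu\simeq32te^{-8\pi t/U}$. The weak-coupling form of $\Delta$ in the theorem is therefore optimal up to the constant in the exponent.

The dimension is also essential. Equation (7) holds on a torus of any dimension and locates the saturation field in the same way. For $d\ge3$ and small $U$, however, the integral in Eq. (2) stays below 1, and $\mu\to0$ as $L\to\infty$. The charge gap then closes at saturation, so the theorem is false there. It holds in 2D because the anti-bound state exists for every $U$.

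## IV. Closing Remarks

We have shown that the exact half-filled square-lattice Hubbard model has an interaction-driven charge gap at arbitrarily small repulsion, in an interval of fields below saturation. By Eq. (4), the same statement gives a spin gap for the 2D attractive model at small positive density, for any attraction.

The interval $B_s-B_1$ supplied by the proof is very narrow, mainly because the recursion (17) grows slowly at first. The zero-field claim of Ref. [2] remains unproved at small $U$. There the pairs overlap strongly, and an unpaired particle can no longer be recognised from the occupation numbers. The Peierls argument uses the dynamics only through Eq. (19) and the short range of the hopping, so extending it to lower fields requires a notion of defect suited to overlapping pairs.
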